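\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\title{Restricted Sumsets along Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Z.-W.~Sun predicts lower bounds for the number of sums
$a_1+\dots+a_n$ with $a_i\in A_i$ in which neighboring summands are
different. The summands may be arranged along a path or along a cycle,
and the case $n=2$ is the Erd\H{o}s--Heilbronn problem.

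We work in torsion-free abelian groups and in abelian groups whose
torsion subgroup is a $p$-group, $p$ odd. This includes all fields of
characteristic other than $2$ and the groups $\Z/p^k\Z$. There we prove
Sun's conjecture for sets of a common size, with no lower bound on $p$.

For sets of arbitrary sizes we obtain:

1. The conjecture holds for all odd cycles.

2. It fails for paths with any odd number $n\geq3$ of vertices.

3. A corrected bound holds for all paths. It is attained for every $n$,
and for even $n$ it is the conjectured one, apart from a single value of
$\sum|A_i|$.

\noindent For even cycles with arbitrary sizes our bound is $3$ below the
conjectured one.
\end{abstract}

\section*{Introduction}

Let $A_1,\dots,A_n$ be finite subsets of an abelian group $G$, where
$n\geq2$ and every $|A_i|\geq2$. We study the restricted sumsets
\begin{align*}
L&:=\{\,a_1+\dots+a_n : a_i\in A_i,\ a_i\neq a_{i+1}\text{ for }i<n\,\},\\
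C&:=\{\,a_1+\dots+a_n : a_i\in A_i,\ a_i\neq a_{i+1}\text{ for }i<n,\
   a_n\neq a_1\,\}.
\end{align*}
Their elements are the sums of the proper list colorings of a path and of
a cycle. We compare their sizes with the \emph{excess}
\[
t:=\sum_{i=1}^n\bigl(|A_i|-2\bigr).
\]
Let $p(G)$ be the least order of a nonzero element of $G$, which is
$\infty$ if $G$ is torsion-free. Z.-W.~Sun introduced $L$ and $C$ in 2022
and conjectured (see \cite{ws}) that
\begin{equation}\label{sun}
\begin{array}{l|cc}
 & n\text{ even} & n\text{ odd}\\ \hline
|L|\ \geq & \min\{p(G),\,t+1\} & \min\{p(G),\,t+2\}\\
|C|\ \geq & \min\{p(G),\,t+1\} & \min\{p(G),\,t-2\}
\end{array}
\end{equation}
We consider these bounds both for sets of a common size and for sets of
arbitrary sizes.

For $n=2$, and for the triangle, all summands have to be distinct. Over
$\Z/p\Z$ these cases belong to the work of Dias da Silva and Hamidoune
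\cite{dh} and of Alon, Nathanson and Ruzsa \cite{anr} on the
Erd\H{o}s--Heilbronn problem. K\'arolyi \cite{ka} treated $n=2$,
$A_1=A_2$ in all abelian groups. The closest earlier work for general $n$
is that of Wang and Sun \cite{ws}. They use the polynomial method for sets
of a common size in a field, and reach \eqref{sun} for paths and even
cycles when the characteristic is at least the conjectured number of sums.
They also describe the extremal sets when $A_1=\dots=A_n$ and $G$ is
torsion-free.

We assume that $G$ has no elements of prime order other than one odd prime
$p$. Theorem~\ref{thm.equal} proves all four bounds in \eqref{sun} for
sets of a common size. For arbitrary sizes, Theorem~\ref{thm.cycle} proves
the bound for odd cycles, and Theorem~\ref{thm.path} gives
\[
|L|\geq\min\{p,\,t+1\}\quad\text{if }t\neq p-1,
\qquad\qquad
|L|\geq p-1\quad\text{if }t=p-1 .
\]
The examples in Section~\ref{sec.ex} show, for every odd $n\geq3$, that
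$t+1$ cannot be replaced by $t+2$, and that the exception at $t=p-1$
really occurs. So \eqref{sun} is false for sets of arbitrary sizes.

Section~\ref{sec.poly} carries the polynomial method of \cite{anr} from
fields to our groups. In Section~\ref{sec.tm} we write the relevant
coefficients in terms of products of $2\times2$ matrices. These
coefficients can vanish modulo $p$. The proofs in Section~\ref{sec.main}
show that they cannot keep vanishing when a few elements are deleted from
the sets in all possible ways.

We do not decide every case of \eqref{sun}. For sets of different sizes,
even cycles remain open, and so do even paths with $t=p-1$. For groups
with elements of order $2$, or with elements of two different prime
orders, we only have the partial result in Section~\ref{sec.other}.

\section{Notation and conventions}\label{sec.not}

We write $\N=\{0,1,2,\dots\}$ and $\F_p=\Z/p\Z$. In
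Sections~\ref{sec.poly}--\ref{sec.main}, $p$ is an odd prime and $G$ is an
abelian group whose torsion subgroup is a $p$-group. If $G$ has torsion,
then $p(G)=p$. If $G$ is torsion-free, then $p$ may be taken arbitrarily
large, and all bounds hold with $p$ replaced by $\infty$. Congruences are
modulo $p$.

For $d\in\N^n$ we put $\Sigma d=d_1+\dots+d_n$ and
$X^d=X_1^{d_1}\cdots X_n^{d_n}$. Likewise, $\Sigma X=X_1+\dots+X_n$. A
\emph{$k$-reduction} of $d$ is a tuple $d'\in\N^n$ with $d'_i\leq d_i$ for
all $i$ and $\Sigma d'=\Sigma d-k$.

\begin{definition}[$S_\Gamma$ and $Q_\Gamma$]
Let $\Gamma$ be a loopless directed multigraph on $\{1,\dots,n\}$. For
nonempty finite sets $A_1,\dots,A_n\subseteq G$ we set
\begin{align*}
S_\Gamma&:=\{\,a_1+\dots+a_n : a_i\in A_i,\ a_i\neq a_j
   \text{ for every edge }ij\,\},\\
Q_\Gamma&:=\prod_{\text{edges }ij}(X_i-X_j).
\end{align*}
\end{definition}

The path $1\to2\to\dots\to n$ gives $S_\Gamma=L$. With the additional edge
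$n\to1$ we get the cycle, and $S_\Gamma=C$.

\begin{definition}[$\Lambda_d$, $\ell$, $c$ and $\Delta$]
For $d\in\N^n$ let $\Lambda_d\colon\Z[X_1,\dots,X_n]\to\Z$ be the linear
map with
\[
\Lambda_d(X^\delta)=\prod_{i=1}^n d_i(d_i-1)\cdots(d_i-\delta_i+1).
\]
We denote $\Lambda_d(Q_\Gamma)$ by $\ell(d)$ if $\Gamma$ is the path, and
by $c(d)$ if $\Gamma$ is the cycle. Finally,
\[
\Delta(a,b):=(a-b)^2+a+b-2 .
\]
\end{definition}

A path can be colored greedily from lists of size $2$. We may therefore
fix all summands except $a_i$, and this rules out at most two values of
$a_i$. Hence, if all sets have at least two elements,
\begin{equation}\label{triv}
|L|\ \geq\ |C|\ \geq\ |A_i|-2\qquad\text{for all }i .
\end{equation}
Deleting elements from the $A_i$ can only shrink $L$ and $C$. In this way
we may lower $t$ to any smaller nonnegative value while keeping all
$|A_i|\geq2$.

\section{Polynomials and sumsets in $p$-groups}\label{sec.poly}

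For subsets of a field, the following theorem is the polynomial method of
Alon, Nathanson and Ruzsa \cite{anr}. To reach groups such as
$\Z/p^k\Z$, we use induction along a chain of subgroups, a strategy that
K\'arolyi \cite{ka} applied to two summands. At each step we regard the
image of a set as a multiset in $\F_p$, as in the Nullstellensatz of K\'os
and R\'onyai \cite{kr}. The last step of the proof uses the fact that
reduction modulo the ideal of a grid preserves the coefficients of reduced
monomials of top degree; see Alon \cite{al} and Schauz
\cite[Section~7]{sch}.

\begin{theorem}\label{thm.ideal}
For every $\Gamma$ and all nonempty finite $A_1,\dots,A_n\subseteq G$,
the following holds in $\F_p[X_1,\dots,X_n]$:
\[
\boxed{\ Q_\Gamma\cdot(\Sigma X)^{|S_\Gamma|}\ \in\
\bigl(X_1^{|A_1|},\dots,X_n^{|A_n|}\bigr)\ }\ .
\]
\end{theorem}

\begin{proof}
We may assume that $G$ is finitely generated. For large $N$ the map
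$G\to G/p^NG$ is injective on $A_1\cup\dots\cup A_n$. It then maps
$S_\Gamma$ onto the restricted sumset of the images. So we may assume that
$G$ is a finite $p$-group. Choose subgroups
$0=G_0\subset G_1\subset\dots\subset G_r=G$ with all indices equal to $p$.

By induction on $h$, we prove the assertion under the additional
hypothesis that each $A_i$ lies in one coset of $G_h$, and that adjacent
vertices have the same coset. For $h=r$ this is no restriction. For $h=0$
all $A_i$ are singletons, and the ideal is $(X_1,\dots,X_n)$. It contains
$Q_\Gamma$ if $\Gamma$ has an edge. Otherwise $|S_\Gamma|=1$, and the
ideal contains $\Sigma X$.

Let $h>0$. Choose $b_i$ with $A_i\subseteq b_i+G_h$, using the same
representative for equal cosets, and put $b=b_1+\dots+b_n$. Let
$\pi\colon G_h\to\F_p$ be a homomorphism with kernel $G_{h-1}$. Define
\[
g_i:=\prod_{a\in A_i}\bigl(X_i-\pi(a-b_i)\bigr),
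\qquad
P:=Q_\Gamma\prod_{s\in S_\Gamma}\bigl(\Sigma X-\pi(s-b)\bigr).
\]
We claim that $P\in(g_1,\dots,g_n)$.

Let $x\in\F_p^{\,n}$ be a common zero of the $g_i$, and put
\[
A_i^x:=\{\,a\in A_i:\pi(a-b_i)=x_i\,\},\qquad Z_i:=X_i-x_i .
\]
By the Chinese remainder theorem it suffices to show, for each such $x$,
that
\begin{equation}\label{local}
P\in\bigl(Z_1^{|A_1^x|},\dots,Z_n^{|A_n^x|}\bigr).
\end{equation}
Let $\Gamma^x$ consist of the edges $ij$ of $\Gamma$ with $x_i=x_j$, and
let $S^x$ be the sumset of the $A_i^x$ restricted by $\Gamma^x$. For every
other edge $ij$ of $\Gamma$, the sets $A_i^x$ and $A_j^x$ are disjoint.
Hence $S^x\subseteq S_\Gamma$. Every $s\in S^x$ satisfies
$\pi(s-b)=x_1+\dots+x_n$. So $P$ is divisible by
\[
Q_{\Gamma^x}(Z)\cdot(\Sigma Z)^{|S^x|}.
\]
The induction hypothesis applies to $\Gamma^x$ and the $A_i^x$. This
gives \eqref{local} and the claim.

Now reduce $P$ modulo the monic polynomials $g_i$. Each step replaces a
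monomial divisible by some $X_i^{|A_i|}$ with monomials of smaller total
degree. Therefore the monomials of top degree in $P$ that are not
divisible by any $X_i^{|A_i|}$ keep their coefficients. The remainder is
$0$, so these coefficients are $0$. The part of top degree in $P$ is
$Q_\Gamma\cdot(\Sigma X)^{|S_\Gamma|}$, and the assertion follows.
\end{proof}

The passage to falling factorials in the next statement is standard in
this subject; compare Hou and Sun \cite{hs}.

\begin{corollary}\label{cor.crit}
Let $d\in\N^n$ satisfy $d_i<|A_i|$ for all $i$, and suppose that
$m:=\Sigma d-\deg Q_\Gamma$ satisfies $0\leq m<p$. Then
\[
\boxed{\ \Lambda_d(Q_\Gamma)\not\equiv0\quad\Longrightarrow\quad
|S_\Gamma|\geq m+1\ }\ .
\]
\end{corollary}

\begin{proof}
Let $\kappa\in\Z$ be the coefficient of $X^d$ in
$Q_\Gamma\cdot(\Sigma X)^m$. The multinomial theorem gives
\[
d_1!\cdots d_n!\;\kappa=m!\;\Lambda_d(Q_\Gamma)\not\equiv0 .
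\]
If $|S_\Gamma|\leq m$, then Theorem~\ref{thm.ideal} would give
$\kappa\equiv0$.
\end{proof}

We apply this to the $k$-reductions $d'$ of
$d=(|A_1|-1,\dots,|A_n|-1)$. Since $\Sigma d=t+n$, we obtain
\begin{align}
\ell(d')\not\equiv0\ \text{ and }\ 0\leq t+1-k<p
 &\quad\Longrightarrow\quad |L|\geq t+2-k, \label{critL}\\
c(d')\not\equiv0\ \text{ and }\ 0\leq t-k<p
 &\quad\Longrightarrow\quad |C|\geq t+1-k. \label{critC}
\end{align}

\section{Transfer matrices}\label{sec.tm}

Coefficients of graph polynomials have been expressed as traces before,
for instance in \cite{lspg}. Here $2\times2$ matrices suffice. For
$x\in\N$ we set
\[
T_x:=\begin{pmatrix}-x&-x(x-1)\\ 1&x\end{pmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{two}
T_xT_y=\begin{pmatrix}x(y-x+1)&xy(y-x)\\ x-y&y(x-y+1)\end{pmatrix},
\qquad\text{and so}\qquad T_x^2=xI .
\end{equation}
In particular, $T_x$ is invertible modulo $p$ if $0<x<p$.

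\begin{lemma}\label{lem.tm}
For $d\in\N^n$,
\[
\boxed{\ \ell(d)=(T_{d_1}\cdots T_{d_n})_{21}
\qquad\text{and}\qquad
c(d)=\tr(T_{d_1}\cdots T_{d_n})\ }\ .
\]
\end{lemma}

\begin{proof}
Consider the rows $r_i=(1,X_i)$ and the columns $s_i=(-X_i,1)^{\mathsf T}$.
Then $r_is_j=X_i-X_j$. Hence the matrix $(s_1r_1)\cdots(s_nr_n)$ equals
$s_1r_n\prod_{i<n}(X_i-X_{i+1})$. Its $(2,1)$-entry is the polynomial of
the path, and its trace is the polynomial of the cycle. The factors
$s_ir_i$ involve different variables, and $\Lambda_d$ maps $s_ir_i$
entrywise to $T_{d_i}$.
\end{proof}

If $(u,v)^{\mathsf T}$ is the first column of $T_{d_3}\cdots T_{d_n}$,
then \eqref{two} yields
\begin{equation}\label{front}
\ell(x,y,d_3,\dots,d_n)=(x-y)\,u+y(x-y+1)\,v .
\end{equation}
For $n=2$ we have $(u,v)=(1,0)$, and for $n\geq3$ we have
$v=\ell(d_3,\dots,d_n)$. This formula will be enough for paths. For cycles
we need the following lemma.

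\begin{lemma}\label{lem.rigid}
Let $2\leq a,b<p$ and $a+b\geq6$, and put $\sigma=a+b-3$. Suppose that
$M\in\F_p^{\,2\times2}$ satisfies $\tr(T_xT_yM)=0$ for all $3$-reductions
$(x,y)$ of $(a,b)$. Then $M$ is a scalar multiple of
\[
R_\sigma:=\begin{pmatrix}1&\sigma-1\\0&-1\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The hypotheses force $p\geq5$. We compute in $\F_p$. For $x+y=\sigma$ and
$z=x-y$, formula \eqref{two} gives
\[
\tr(T_xT_yM)=f(z):=\beta z^3+\gamma(\sigma-z^2)+\alpha z,
\]
where
\[
\beta=\frac{M_{21}}4,\qquad
\gamma=\frac{M_{11}+M_{22}}2,\qquad
\alpha=M_{12}+\frac{(1-\sigma)(M_{11}-M_{22})}2-\frac{\sigma^2M_{21}}4 .
\]
The conclusion is equivalent to $\alpha=\beta=\gamma=0$. So we have to
show that $f$ is the zero polynomial.

If $a,b\geq3$, then there are four $3$-reductions. They give four distinct
roots of $f$, and we are done.

Otherwise one of $a,b$ equals $2$, and $3\leq\sigma\leq p-2$. There are
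three $3$-reductions. They give the roots $w-2$, $w$ and $w+2$, where
$w=\pm(\sigma-2)$. Thus
\[
f(z)=\beta\,(z-w)\bigl((z-w)^2-4\bigr).
\]
Comparing the coefficients of $z^2$ and $z^0$, we find $\gamma=3\beta w$
and $\gamma\sigma=-\beta w(w^2-4)$. Therefore
\[
0=\beta w\,(3\sigma+w^2-4)=\beta w\,\sigma(\sigma-1).
\]
Since $w$, $\sigma$ and $\sigma-1$ are nonzero in $\F_p$, we get
$\beta=0$ and $f=0$.
\end{proof}

\section{Paths and cycles -- the main results}\label{sec.main}

In this section $n\geq2$, all $|A_i|\geq2$, and $d_i:=|A_i|-1$. Thus
$t=\sum(d_i-1)$. We begin with paths.

\begin{theorem}[Paths]\label{thm.path}\
\begin{enumerate}
\item[(i)] If $t\neq p-1$, then\quad
  $\boxed{\,|L|\geq\min\{p,\,t+1\}\,}$\,.
\item[(ii)] If $t=p-1$, then $|L|\geq p-1$. If in addition $n=2$ or
  $\Delta(d_1,d_2)\not\equiv0$, then $|L|\geq p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The range $t\leq p-2$.} All $d_i$ lie between $1$ and $p-1$. So the
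first column $(u',v')^{\mathsf T}$ of $T_{d_2}\cdots T_{d_n}$ is nonzero
modulo $p$. By Lemma~\ref{lem.tm},
\[
\ell(x,d_2,\dots,d_n)=u'+xv' .
\]
This cannot vanish modulo $p$ for both $x=d_1$ and $x=d_1-1$. Now
\eqref{critL}, with $k=0$ or $k=1$, gives $|L|\geq t+1$.

\medskip
\emph{The value $t=p-1$.} After deleting one element, the first part gives
$|L|\geq p-1$. For the second assertion put $z=d_1-d_2$. By \eqref{front},
the $1$-reductions that lower $d_1$ and $d_2$ have the $\ell$-values
\[
(z-1)\,u+d_2z\,v\qquad\text{and}\qquad (z+1)\,u+(d_2-1)(z+2)\,v .
\]
By \eqref{critL}, it suffices that one of them is nonzero modulo $p$. For
$n=2$ they equal $z-1$ and $z+1$, so this is the case. In general, the
determinant of these two linear forms in $(u,v)$ is $-\Delta(d_1,d_2)$.
Suppose that it is nonzero modulo $p$. Then $(d_1,d_2)\neq(1,1)$, so
$d_j<p$ for $j\geq3$, and $(u,v)\not\equiv(0,0)$. Hence one of the two
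values is nonzero.

\medskip
\emph{The range $t\geq p$.} We may assume $t=p$. By \eqref{triv}, we may
also assume that all $d_i\leq p$. In view of \eqref{critL}, it suffices to
prove the following claim.
\begin{quote}
Every $d\in\{1,\dots,p\}^n$ with $\sum(d_i-1)=p$ has a $2$-reduction $d'$
with $\ell(d')\not\equiv0$.
\end{quote}
Such a tuple has $n\geq2$. We use induction on $n$ and distinguish three
cases.

\smallskip
\emph{Case 1: $d_1+d_2=2$.} By \eqref{front}, we have
$\ell(1,1,d'_3,\dots,d'_n)=\ell(d'_3,\dots,d'_n)$. So the induction
hypothesis for $(d_3,\dots,d_n)$ proves the claim.

\smallskip
\emph{Case 2: $d_1+d_2=3$.} Here $\sum_{j\geq3}(d_j-1)=p-1$. Lower a
largest entry among $d_3,\dots,d_n$ by one. Afterwards all these entries
lie between $1$ and $p-1$, so the column $(u,v)^{\mathsf T}$ formed from
them is nonzero modulo $p$. We may now lower $(d_1,d_2)$ to $(1,1)$, or to
one of $(2,0)$ and $(0,2)$. The values of \eqref{front} at these three
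pairs are $v$, $2u$ and $-2(u+v)$. So one of the two available choices
works.

\smallskip
\emph{Case 3: $d_1+d_2\geq4$.} Now $d_j<p$ for $j\geq3$, and
$(u,v)\not\equiv(0,0)$. We leave $d_3,\dots,d_n$ unchanged and use the
$2$-reductions $(x,y)$ of $(d_1,d_2)$.

If $d_1,d_2\geq2$, there are three of them. With $\rho=d_1+d_2-2$,
formula \eqref{front} becomes
\[
(\rho-2y)\,u+y(\rho+1-2y)\,v .
\]
Modulo $p$, this is a nonzero polynomial in $y$ of degree at most $2$. It
cannot vanish at three consecutive values.

If $(d_1,d_2)=(a,1)$ with $3\leq a\leq p$, then the pairs $(a-1,0)$ and
$(a-2,1)$ give
\[
(a-1)\,u\qquad\text{and}\qquad (a-3)\,u+(a-2)\,v .
\]
If $(d_1,d_2)=(1,a)$ with $3\leq a\leq p$, then the pairs $(0,a-1)$ and
$(1,a-2)$ give
\[
-(a-1)\bigl(u+(a-2)v\bigr)\qquad\text{and}\qquad (3-a)\,u+(a-2)(4-a)\,v .
\]
In both situations the determinant of the two linear forms is
$\pm(a-1)(a-2)\not\equiv0$. So one of the two values is nonzero.
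\end{proof}

In particular, $|L|\geq\min\{p,t\}$ holds without exception. For cycles,
this allows us to dispose of small sets by fixing their summands. The
condition on $\Delta$ is needed for sets of size $3$.

\begin{theorem}[Cycles]\label{thm.cycle}
For $n\geq3$,
\[
\boxed{\ |C|\geq\min\{p,\,t-2\}\ }\ .
\]
\end{theorem}

\begin{proof}
Suppose that the inequality fails. We may assume $3\leq t\leq p+2$, so
that $|C|<t-2\leq p$. By \eqref{triv}, all $d_i\leq p$. Indices are read
modulo $n$.

\medskip
\emph{Step 1: all $d_i\geq2$.} Otherwise take a maximal arc of the cycle
on which all sets have two elements. It is not the whole cycle, as $t>0$.
Fix a proper coloring of this arc. If only one vertex $j$ remains, then
$|C|\geq|A_j|-2=t$. If more vertices remain, they form a path whose two
end sets have at least three elements. From each end set delete one
element, namely the color of the neighbor on the arc if that color is
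present. The resulting path has excess $t-2$, and a translate of its
sumset lies in $C$. Theorem~\ref{thm.path} gives $|C|\geq t-2$. Both
outcomes are contradictions.

\medskip
\emph{Step 2: sets of size three.} Suppose $d_i=2$. Fix a color at vertex
$i$, and delete one element from each neighboring set as in Step~1. The
remaining path has $n-1$ vertices and excess $t-3$, but fewer than $t-2$
sums. We apply Theorem~\ref{thm.path} to this path, read in either
direction, and obtain
\begin{equation}\label{three}
d_i=2\quad\Longrightarrow\quad
t=p+2,\quad n\geq4,\quad \Delta(d_{i\pm1}-1,\,d_{i\pm2})\equiv0 ,
\end{equation}
where the two signs are chosen alike.

\medskip
\emph{Step 3: all $d_j<p$.} If $d_j=p$, then the other entries contribute
at most $3$ to $t$. So $n\leq4$, and one of them equals $2$. By
\eqref{three} we have $n=4$, and $d$ is a rotation of $(p,2,2,2)$. But
then \eqref{three} gives $2=\Delta(1,2)\equiv0$, which is false.

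\medskip
\emph{Step 4: peaks.} Call $i$ a \emph{peak} if $d_{i-1}+d_i\geq6$ and
$d_i+d_{i+1}\geq6$. By Step~1, every $i$ with $d_i\geq4$ is a peak. We
show that
\begin{equation}\label{peak}
i\text{ is a peak}\quad\Longrightarrow\quad
d_{i-1}\equiv d_{i+1}\equiv d_i-4 .
\end{equation}
After a rotation we may take $i=2$. By \eqref{critC}, we have
$c(d')\equiv0$ for every $3$-reduction $d'$ of $d$. Put
$W=T_{d_4}\cdots T_{d_n}$, which is $I$ if $n=3$. We apply
Lemma~\ref{lem.rigid} to the pairs $(d_1,d_2)$ and $(d_2,d_3)$. It shows
that, modulo $p$, the matrices $T_{d_3}W$ and $WT_{d_1}$ are multiples of
$R_\sigma$ and $R_\tau$, where
\[
\sigma=d_1+d_2-3,\qquad \tau=d_2+d_3-3 .
\]
Both matrices are invertible by Step~3. Hence
$R_\sigma T_{d_1}\equiv\lambda\,T_{d_3}R_\tau$ for some scalar $\lambda$.
Written out, this is
\[
\begin{pmatrix}d_2-4&*\\ -1&-d_1\end{pmatrix}
\equiv\lambda
\begin{pmatrix}-d_3&*\\ 1&d_2-4\end{pmatrix}.
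\]
So $\lambda\equiv-1$, and the diagonal entries give \eqref{peak}.

\medskip
\emph{Step 5: the contradiction.} By \eqref{peak}, two adjacent peaks
would give $8\equiv0$. If all $d_i\geq3$, then every vertex is a peak. So
some $d_i$ equals $2$. Write $a=d_{i+1}$ and $b=d_{i+2}$. By
\eqref{three}, we have $\Delta(a-1,b)\equiv0$.

If $a=2$, then $\Delta(1,b)=b(b-1)\equiv0$. This is impossible for
$2\leq b<p$.

If $a=3$, then $\Delta(2,b)=b^2-3b+4\equiv0$. The values at $b=2$ and
$b=3$ are $2$ and $4$, so $b\geq4$. Then $i+2$ is a peak, and \eqref{peak}
gives $b\equiv7$. This leads to $32\equiv0$, which is false.

Therefore $a\geq4$, and $i+1$ is a peak. By \eqref{peak}, we have
$a\equiv6$ and $b\equiv2$. Thus $14=\Delta(5,2)\equiv0$, so $p=7$ and
$d_{i+1}=6$. The same argument in the other direction gives $d_{i-1}=6$.
Now $t\geq5+1+5>p+2$, a contradiction.
\end{proof}

When neighboring sets have the same size, their matrices cancel by
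\eqref{two}. This gives the remaining bounds.

\begin{theorem}[Equal sizes]\label{thm.equal}
Suppose that $|A_{2j-1}|=|A_{2j}|$ for $1\leq j\leq n/2$, as is the case
if all sets have the same size. Then all the bounds in \eqref{sun} hold.
\end{theorem}

\begin{proof}
Odd cycles are covered by Theorem~\ref{thm.cycle}. Put
$h=\lfloor n/2\rfloor$.

Let $n$ be even. Then $t=2\sum_{j\leq h}(d_{2j}-1)$ and $p-1$ are both
even. So there are integers $b_j$ with $1\leq b_j\leq d_{2j}$ and
\[
m:=2\sum_{j\leq h}(b_j-1)=\min\{p-1,\,t\}.
\]
They satisfy $b_j\leq(p+1)/2<p$. By Lemma~\ref{lem.tm} and \eqref{two},
\[
c(b_1,b_1,\dots,b_h,b_h)=2\,b_1\cdots b_h\not\equiv0 .
\]
Corollary~\ref{cor.crit} gives $|L|\geq|C|\geq m+1=\min\{p,t+1\}$.

Let $n$ be odd. As the $b_j$ run through $1,\dots,d_{2j}$ and $e$ runs
through $0,\dots,d_n$, the number $m:=2\sum_{j\leq h}(b_j-1)+e$ takes every
value from $0$ to $t+1$, because $d_n\geq1$. Choose them with
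$m=\min\{p-1,t+1\}$. Again $b_j<p$, and
\[
\ell(b_1,b_1,\dots,b_h,b_h,e)=b_1\cdots b_h\not\equiv0 .
\]
Corollary~\ref{cor.crit} gives $|L|\geq\min\{p,t+2\}$.
\end{proof}

\section{Examples and counterexamples}\label{sec.ex}

The first example explains the four numbers in \eqref{sun}. It shows that
Theorem~\ref{thm.equal} is sharp, and that Theorem~\ref{thm.cycle} is
sharp for odd $n$.

\begin{example}
Let $A_1=\dots=A_n=\{0,1,\dots,k-1\}\subseteq\Z$ with $k\geq3$. In a proper
coloring of the path, at least $\lfloor n/2\rfloor$ summands are positive.
On an odd cycle at least $(n+1)/2$ summands are positive, and one of them
is at least $2$. The reflection $a\mapsto k-1-a$ gives the corresponding
upper bounds for the sum. Hence $|C|\leq|L|\leq t+1$ for even $n$, while
$|L|\leq t+2$ and $|C|\leq t-2$ for odd $n$.
\end{example}

The bound $t+2$ for odd paths does not extend to sets of different sizes.

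\begin{example}\label{ex.Z}
In $\Z$, or in $\F_p$ with $p\geq5$, take
\[
A_1=A_3=\{0,1,2\},\qquad A_2=\{0,2\}.
\]
If $a_2=0$, then $a_1,a_3\in\{1,2\}$. If $a_2=2$, then
$a_1,a_3\in\{0,1\}$. Both choices give the sums $2,3,4$. So $|L|=3=t+1$,
whereas \eqref{sun} predicts $4$.

Appending two copies of $\{0,1\}$ leaves $t$ unchanged and adds $1$ to
every sum. We thus obtain a counterexample for every odd $n\geq3$.
Together with the previous example, this shows that
Theorem~\ref{thm.path}\,(i) is sharp for every $n$.
\end{example}

The exception at $t=p-1$ cannot be removed from Theorem~\ref{thm.path}
either.

\begin{example}\label{ex.7}
In $\F_7$ take
\[
A_1=\{1,2,4\},\qquad A_2=\F_7\setminus\{0\},\qquad A_3=\{3,5,6\}.
\]
Then $t=6$, and $\Delta(d_1,d_2)=\Delta(2,5)=14$ is divisible by $7$.
Suppose that $a_1+a_2+a_3=0$ with $a_i\in A_i$. As $A_1$ is a
multiplicative subgroup and $A_3=-A_1$, we have $a_3=-\mu a_1$ with
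$\mu\in\{1,2,4\}$. Hence $a_2=(\mu-1)a_1$. The three values of $\mu$ give
$a_2=0$, $a_2=a_1$ and $a_2=a_3$, and none of these is allowed. So
$0\notin L$, and $|L|=6$ by Theorem~\ref{thm.path}. Appending pairs as
above extends this to every odd $n\geq3$.
\end{example}

\section{Results over other groups and remaining questions}\label{sec.other}

The induction in Theorem~\ref{thm.ideal} uses the same prime at every
level, so it does not apply to groups with elements of two different prime
orders. If the sets coincide in pairs, however, a short argument reduces
three of the four bounds to known results.

Write $A\dotplus A=\{a+a':a,a'\in A,\ a\neq a'\}$. For nonempty finite
subsets $A,B$ of any nontrivial abelian group $G$,
\begin{equation}\label{known}
|A+B|\geq\min\{p(G),\,|A|+|B|-1\},\qquad
|A\dotplus A|\geq\min\{p(G),\,2|A|-3\}.
\end{equation}
The first inequality follows from Kneser's theorem \cite{kn}. The second
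is K\'arolyi's theorem \cite{ka}.

\begin{proposition}
Let $G$ be any abelian group, and suppose that $A_{2j-1}=A_{2j}$ for
$1\leq j\leq n/2$. Then the bounds \eqref{sun} hold for paths and for even
cycles.
\end{proposition}

\begin{proof}
For each $j\leq n/2$ choose distinct $u_j,v_j\in A_{2j}$. If $n$ is odd,
also choose $a_n\in A_n$. We show that the pairs can be ordered so that
the coloring is proper.

On the path, work from right to left, and order each pair so that its
right member differs from the next summand. On an even cycle, start with
$(u_1,v_1)$ and append the other pairs one by one. Suppose that the current
sequence has last entry $\alpha$ and first entry $\beta\neq\alpha$. The
order $(u_j,v_j)$ fails only if $u_j=\alpha$ or $v_j=\beta$. The order
$(v_j,u_j)$ fails only if $v_j=\alpha$ or $u_j=\beta$. Since $u_j\neq v_j$
and $\alpha\neq\beta$, they cannot both fail.

So the restricted sumset contains the ordinary sum of the sets
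$A_{2j}\dotplus A_{2j}$, plus $A_n$ if $n$ is odd. The bounds now follow
from \eqref{known}.
\end{proof}

The two questions below are not answered by our results, even for
$G=\F_p$. Theorem~\ref{thm.cycle} misses the first bound by at most $3$,
and Theorem~\ref{thm.path} misses the second by at most $1$.

\begin{problem}
Let $n\geq4$ be even, and let the sizes $|A_i|\geq2$ be arbitrary.
\begin{enumerate}
\item[(i)] Is $|C|\geq\min\{p,\,t+1\}$?
\item[(ii)] Is $|L|\geq p$ when $t=p-1$?
\end{enumerate}
\end{problem}

\end{document}
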